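# Counterexamples to two conjectures on Q-Koszul algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parshall and Scott conjectured that the forced graded algebras of a semisimple group are standard Q-Koszul, and that reduction mod $p$ of irreducible quantum group modules preserves the dimensions of certain Ext-groups. We disprove both conjectures. They fail for $SL_{60}$ in characteristic $127$, and for $SL_N$ whenever $C\log p\le N<p$, where $C$ is an absolute constant. The weights involved are $p$-regular. The proof constructs, for every prime $p$, a non-perverse parity sheaf on a flag variety of rank $O(\log p)$.

## 1. Introduction

Let $B=\bigoplus_{r\ge0}B_r$ be a finite dimensional graded algebra over a field $k$, quasi-hereditary with weight poset $\Gamma$. Then $B_0$ is also quasi-hereditary. Write $\Delta_B(\lambda),\nabla_B(\lambda)$ for the standard and costandard modules of $B$, and $\Delta^0(\lambda),\nabla_0(\lambda)$ for those of $B_0$. Let $\operatorname{ext}$ denote Ext of graded modules, and $\langle r\rangle$ the grade shift. Parshall and Scott [PS1] call $B$ *standard Q-Koszul* if
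$$\operatorname{ext}^i_B(\Delta^0(\lambda),\nabla_B(\mu)\langle r\rangle)=0=\operatorname{ext}^i_B(\Delta_B(\lambda),\nabla_0(\mu)\langle r\rangle)\qquad(i\ne r).\tag{1.1}$$
They prove that the same vanishing then holds for the pair $\Delta^0(\lambda),\nabla_0(\mu)$ [PS1, Cor. 3.4].

Now let $G$ be a semisimple, simply connected group in characteristic $p$, with Coxeter number $h$, and let $\Gamma$ be a finite ideal of dominant weights. The $G$-modules with composition factors indexed by $\Gamma$ are the modules for a quasi-hereditary algebra $A=A_\Gamma$. The quantum group at a $p$th root of unity (a fourth root if $p=2$) gives a similar algebra $A'$, whose modules we mark with a prime. The radical series of $A'$ induces a filtration of $A$, with associated graded algebra $\widetilde{\mathrm{gr}}A$. Reducing minimal and maximal lattices in the irreducible module $L'(\lambda)$ gives $G$-modules $\Delta^{\rm red}(\lambda)$ and $\nabla_{\rm red}(\lambda)$. The following are proposed in [PS1, §7] for all "KL-good" primes, which in type $A$ means all primes.

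**Conjecture I.** *The algebra $\widetilde{\mathrm{gr}}A$ is standard Q-Koszul, with weight poset $\Gamma$.*

**Conjecture II.** *For all $\lambda,\mu\in\Gamma$ and all $i$:*

1. $\dim\operatorname{Ext}^i_{A'}(\Delta'(\lambda),L'(\mu))=\dim\operatorname{Ext}^i_A(\Delta(\lambda),\nabla_{\rm red}(\mu))$;
2. $\dim\operatorname{Ext}^i_{A'}(L'(\lambda),\nabla'(\mu))=\dim\operatorname{Ext}^i_A(\Delta^{\rm red}(\lambda),\nabla(\mu))$;
3. $\dim\operatorname{Ext}^i_{A'}(L'(\lambda),L'(\mu))=\dim\operatorname{Ext}^i_A(\Delta^{\rm red}(\lambda),\nabla_{\rm red}(\mu))$.

Both hold for $p$-regular weights when $p\ge 2h-2$ is odd and Lusztig's character formula is valid [CPS2, PS2]. The main example of [PS1] verifies them for the Schur algebra $S(5,5)$ with $p=2$. The third conjecture of [PS1], which concerns only the quantum group, was proved by Ko [Ko1]. She also studied Conjecture II and its analogue at $p^r$th roots of unity [Ko2]. Williamson's counterexamples to Lusztig's conjecture [W1] do not by themselves contradict I or II, since these allow $\Delta^{\rm red}(\lambda)$ to be reducible.

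The main result of this paper, Theorem 6.1, is that **Conjectures I and II are false**. They fail for $SL_N$, at $p$-regular weights, whenever $C\log p\le N<p$. Thus no lower bound on $p$ that is subexponential in $h$ can repair them.

Section 2 shows that Conjecture I implies Conjecture II. In [PS1, Rem. 7.2], this implication relies on two further conjectures. Section 3 shows that the stalk dimensions predicted by Conjecture II force all parity sheaves on the flag variety to be perverse. The closest earlier work is that of Achar and Riche [AR2], who related Q-Koszulity on flag varieties to perversity of parity sheaves and to torsion in stalks. They expected $\Delta^{\rm red}(\lambda)$ to correspond to the reduction of an integral intersection complex. We do not need that identification.

Sections 4 and 5 construct non-perverse parity sheaves. Examples were known on the flag variety of $GL_{15}$ for $p=2$ [LW], and of $GL_{5p}$ for odd $p$ [Mc]. These are still the bounds recorded in [BT], where the examples are propagated to almost all Schubert varieties of large rank. They have $p<h$, whereas our application needs $p>h$, a case left open in [Mc]. Theorem 5.2 replaces $5p$ by $O(\log p)$.

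The galleries and slices used here are adapted from Williamson [W2], and the use of continued fractions follows [W1] and its appendix by Kontorovich, McNamara and Williamson. The new ingredients are a criterion for non-perversity (Proposition 4.1) and a doubling construction (Lemma 4.2). The criterion adapts a trace argument from the theory of Chow motives [Ka, §2].

# Part I: From Q-Koszul algebras to parity sheaves

## 2. Conjecture I implies Conjecture II

Let $(K,\mathscr O,k)$ be the $p$-modular system of [PS1]. We may assume that $\mathscr O$ is complete. Let $\widetilde A$ be the $\mathscr O$-order with $\widetilde A_K=A'$ and $\widetilde A_k=A$. Put
$$\widetilde J^r=\widetilde A\cap\operatorname{rad}^rA',\qquad \widetilde B=\bigoplus_r\widetilde J^r/\widetilde J^{r+1}.$$
Then $B:=\widetilde B_k$ is $\widetilde{\mathrm{gr}}A$, and $B':=\widetilde B_K$ is the graded algebra of the radical series of $A'$. The lattices $\widetilde L_{\min}(\lambda)$ and $\widetilde L_{\max}(\lambda)$ in $L'(\lambda)$ are $\widetilde B_0$-modules. The module $\Delta^{\rm red}(\lambda)$ is a quotient of $\Delta(\lambda)$, and $\nabla_{\rm red}(\lambda)$ is a submodule of $\nabla(\lambda)$.

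**Lemma 2.1.** *Let $D$ be a complex of free $\mathscr O$-modules of finite rank. Then $\dim H^i(D_K)\le\dim H^i(D_k)$. Equality holds for all $i$ unless $H^\bullet(D_k)$ is nonzero in two consecutive degrees.*

*Proof.* The complex is a direct sum of shifts of $\mathscr O$ and of two-term complexes $\mathscr O\hookrightarrow\mathscr O$. ∎

**Theorem 2.2.** *Suppose that $B$ is standard Q-Koszul with poset $\Gamma$. Let $\Lambda\subseteq\Gamma$ index a union of blocks of $A'$. Assume there is a function $\epsilon:\Lambda\to\mathbb Z/2$ such that $\operatorname{Ext}^1_{A'}(L'(\lambda),L'(\mu))=0$ whenever $\epsilon(\lambda)=\epsilon(\mu)$. Then all three equalities of Conjecture II hold for $\lambda,\mu\in\Lambda$.*

The function $\epsilon$ exists for $p$-regular weights when $p>h$ (see §6), and for all weights in the KL-good setting of [Ko1].

*Proof.* The $B_0$-module $\Delta^{\rm red}(\lambda)$ has head $L(\lambda)$, and its other composition factors have smaller weights. Hence it is a quotient of $\Delta^0(\lambda)$. Dually, $\nabla_{\rm red}(\lambda)\subseteq\nabla_0(\lambda)$. But
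$$\sum_{\lambda\in\Gamma}\dim\Delta^0(\lambda)\dim\nabla_0(\lambda)=\dim B_0=\sum_{\lambda\in\Gamma}(\dim L'(\lambda))^2 .$$
So $\Delta^0(\lambda)=\Delta^{\rm red}(\lambda)$ and $\nabla_0(\lambda)=\nabla_{\rm red}(\lambda)$.

We prove (2). Choose an idempotent $e\in\widetilde A$ such that $eL(\nu)\ne0$ exactly when $\nu\ge\mu$, and write $e$ also for its images. Then $eL'(\nu)\neq0$ exactly when $\nu\ge\mu$. In each of the quasi-hereditary algebras $A,A',B$, the costandard module of weight $\mu$ has an injective resolution by injective hulls of weights $\ge\mu$. Therefore
$$\operatorname{Ext}^\bullet_A(M,\nabla(\mu))\cong\operatorname{Ext}^\bullet_{eAe}(eM,eL(\mu)),$$
and likewise for $A'$ and for graded $B$-modules. Note also that $eL(\mu)=e\nabla_{\rm red}(\mu)$.

Let $D$ be the bar complex computing $\operatorname{Ext}^\bullet_{e\widetilde Ae}(e\widetilde L_{\min}(\lambda),e\widetilde L_{\max}(\mu))$. Then $D_K$ and $D_k$ compute the two sides of (2). The ideals $e\widetilde J^re$ filter $D$. The associated graded complex is the bar complex $\bigoplus_rD(r)$ of $e\widetilde Be$, and $D(r)_k$ computes
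$$\operatorname{ext}^\bullet_B(\Delta^0(\lambda),\nabla_B(\mu)\langle r\rangle).$$
By (1.1), this is concentrated in degree $r$. By Lemma 2.1, it has the same dimension as
$$H^r(D(r)_K)=\operatorname{ext}^r_{eB'e}(eL'(\lambda),eL'(\mu)\langle r\rangle).\tag{2.1}$$

Let $f_\nu$ be the primitive central idempotents of $B'_0$. The algebra $B'$ is generated in grades $0$ and $1$. So the hypothesis on $\epsilon$ gives $f_\nu B'_sf_{\nu'}=0$ for $\nu,\nu'\in\Lambda$ unless $s\equiv\epsilon(\nu)+\epsilon(\nu')$ mod $2$. Hence (2.1) vanishes unless $r\equiv\epsilon(\lambda)+\epsilon(\mu)$.

The cohomology of $D_k$ is bounded in each degree by that of its associated graded complex. It is therefore concentrated in degrees of one parity, and Lemma 2.1 proves (2). Equality (1) follows by duality. For (3), take $e=1$ and use [PS1, Cor. 3.4] in place of (1.1). ∎

## 3. Stalks and parity sheaves

From now on sheaves have coefficients in $\mathbb F_p$, unless otherwise indicated. Let $X$ be the variety of complete flags in $\mathbb C^N$, with Schubert cells $X_w$, $w\in W=S_N$. Write $\Delta_w,\nabla_w,\mathrm{IC}_w$ for the standard, costandard and irreducible perverse sheaves. Let $\mathcal E_w$ be the indecomposable parity sheaf of [JMW].

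For a complex $\mathcal F$ constructible along the cells, define an element of the Hecke algebra by
$$\operatorname{ch}\mathcal F=\sum_{y,j}\dim H^{-\ell(y)-j}(\mathcal F_y)\,v^jH_y .$$
Then $\operatorname{ch}\mathrm{IC}_w(\mathbb Q)$ is the Kazhdan–Lusztig element $b_w\in H_w+\sum_{y<w}v\mathbb Z[v]H_y$. Write
$$\operatorname{ch}\mathcal E_w=\sum_{y\le w}m_{w,y}(v)\,b_y.$$
The Laurent polynomial $m_{w,y}$ is invariant under $v\mapsto v^{-1}$, and its exponents have the parity of $\ell(w)-\ell(y)$. Since $\mathcal E_w$ is self-dual, it is perverse on an open union of cells exactly when $m_{w,y}$ is constant for all those cells. We write $z\equiv w$ if $\ell(z)-\ell(w)$ is even.

**Theorem 3.1.** *Suppose that for each $w\in W$ there is a perverse sheaf $M_w$, constructible along the cells, with $\operatorname{ch}M_w=b_w$. Then every $\mathcal E_w$ is perverse.*

*Proof.* By [AR1, Thm. 2.2], the multiplicity $[\nabla_u:\mathrm{IC}_z]$ is the total dimension of the stalk of $\mathcal E_{w_0z^{-1}}$ at $w_0u^{-1}$. The Kazhdan–Lusztig inversion formula [KL] gives
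$$[\nabla_u]=\sum_xP_{w_0u^{-1},w_0x^{-1}}(1)[M_x]$$
in the Grothendieck group. Comparing the two, we obtain
$$[M_x:\mathrm{IC}_z]=m_{w_0z^{-1},\,w_0x^{-1}}(1).\tag{3.1}$$

We show that $m_{w,y}$ is constant by induction on $d=\ell(w)-\ell(y)$. Let $d>0$. Let $Y$ be the union of the cells $X_z$ with $y\le z\le w$, and put $U=Y\setminus X_y$.

By induction and (3.1), all composition factors $\mathrm{IC}_u$ of $M_z|_U$ have $u\equiv z$, for $y<z\le w$. Also $E:=\mathcal E_w|_U$ is perverse, and
$$[E]=\sum_{y<z\le w}m_{w,z}[M_z|_U].\tag{3.2}$$
Only terms with $z\equiv w$ occur. So all composition factors $\mathrm{IC}_u$ of $E$ have $u\equiv w$.

*Claim.* The sheaf $E$ has a filtration with sections $M_z|_U$, $z\equiv w$.

Work on $U$. We have $\operatorname{Hom}(M_z,\nabla_u)=0$ for $u\ne z$, so the natural map $\Delta_z\to M_z$ is surjective. Let $R_z$ be its kernel. For $u\ne z$ we have $\operatorname{Hom}(R_z,\nabla_u)\cong\operatorname{Ext}^1(M_z,\nabla_u)$, which vanishes when $u\equiv z$. Thus any map from $\Delta_z$ to a sheaf whose composition factors all have the parity of $z$ factors through $M_z$.

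List the cells of $U$ as $z_1,z_2,\dots$ in order of non-increasing length. Put $E^0=0$. Let $E^j/E^{j-1}$ be the image of the adjunction map $\Delta_{z_j}^{\oplus n_j}\to E/E^{j-1}$, where $n_j$ is the rank of $E/E^{j-1}$ on $X_{z_j}$. Since $\operatorname{Hom}(E^{j-1},\nabla_{z_j})=0$,
$$n_j=\dim\operatorname{Hom}(E/E^{j-1},\nabla_{z_j})=\dim\operatorname{Hom}(E,\nabla_{z_j})=m_{w,z_j}.$$
Hence $E^j/E^{j-1}$ is a quotient of $m_{w,z_j}$ copies of $M_{z_j}$. By (3.2), none of these quotients is proper. This proves the Claim.

Let $\jmath:U\to Y$ and $\iota:X_y\to Y$ be the inclusions. If $M$ is perverse on $Y$, then $\iota^!M$ lies in degrees $\ge-\ell(y)$. Therefore
$$H^{-\ell(y)-r}(\iota^*M)\cong H^{-\ell(y)-r}(\iota^*\jmath_*\jmath^*M)\qquad(r\ge2).$$
Apply this to the $M_z$ with $z\equiv w$. The Claim gives
$$H^{-\ell(y)-r}(\iota^*\jmath_*E)=0\qquad(r\ge2,\ r\not\equiv d \bmod 2).\tag{3.3}$$

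Suppose that $m_{w,y}$ is not constant. Then $\iota^*\mathcal E_w$ has cohomology in a degree $-\ell(y)+s$ with $s\ge1$ and $s\equiv d$ mod $2$. By self-duality, $H^{-\ell(y)-s}(\iota^!\mathcal E_w)\ne0$. By (3.3) with $r=s+1$, this group injects into $H^{-\ell(y)-s}(\iota^*\mathcal E_w)$.

A shifted constant sheaf on the affine space $X_y$ therefore splits off from $\mathcal E_w|_Y$. But $Y$ is open in $\overline{X_w}$, so $\mathcal E_w|_Y$ is indecomposable [JMW, Prop. 2.11]. This is a contradiction. ∎

# Part II: Non-perverse parity sheaves

## 4. Galleries with marked lines

Let $V=\mathbb C^n$, and let $\mathrm{Fl}$ be the variety of flags $g=(g^1\subset\dots\subset g^{n-1})$ in $V$. For $J\subseteq\{1,\dots,n-1\}$, a *$J$-move* replaces a flag by any flag with the same members in dimensions outside $J$. A *word* $\mathbf w$ is a finite sequence of letters, each of which is a subset $J$ or a *mark* $x$.

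Let $F(\mathbf w)$ be the variety of galleries $(g_0,g_1,\dots)$ which start at an arbitrary flag and make the moves listed in $\mathbf w$, ignoring the marks. It is a tower of flag bundles, with an action of $GL(V)$.

Suppose that $\mathbf w$ has $a$ marks. Let $L_i\subset V$ be the line of the flag that is current at the $i$th mark, regarded as a line bundle on $F(\mathbf w)$. Put
$$\mathcal Z=\{(g,\xi)\in F(\mathbf w)\times(V^*)^a:\ \xi_i|_{L_i}=0\text{ for all }i\}.$$
This is a vector bundle over $F(\mathbf w)$. Let $\pi^\vee:\mathcal Z\to(V^*)^a$ be the projection. Its general fibre $Z_\xi\subseteq F(\mathbf w)$ is smooth, possibly empty, and has cohomology class
$$e(\mathbf w)=\prod_ic_1(L_i^*)\in H^{2a}(F(\mathbf w),\mathbb Z).$$

Let $c(\mathbf w)$ be the number of components of $Z_\xi$. Since $\mathcal Z$ is irreducible, monodromy permutes them transitively. They are therefore homologous in $F(\mathbf w)$, and
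$$c(\mathbf w)\text{ divides }e(\mathbf w).\tag{4.1}$$
If $F(\mathbf w)\to F_0$ is a tower of flag bundles and the $L_i$ are pulled back from $F_0$, then $c(\mathbf w)$ and $e(\mathbf w)$ can be computed on $F_0$.

**Proposition 4.1.** *If $p$ divides $e(\mathbf w)$ but not $c(\mathbf w)$, then some parity sheaf on the flag variety of $\mathbb C^{n+a}$ is not perverse.*

*Proof.* Suppose that all these parity sheaves are perverse. Let $\pi$ be the projection from the total space of $\bigoplus_iL_i$ to $V^a$, and put $P=\pi_*\mathbb F_p$.

*Step 1: $P$ is a direct sum of shifted perverse sheaves.*

Write $\mathbb C^{n+a}=E_a\oplus V$, where $E_j=\langle e_1,\dots,e_j\rangle$. Fix opposite flags $V_\bullet,V'_\bullet$ in $V$. Let $\mathbf B$ be the Borel subgroup fixing all the $E_j$ and $E_a\oplus V'_j$. For $v\in V^a$, put
$$f_i=e_{a+1-i}+v_i,\qquad S_i=\langle f_1,\dots,f_i\rangle.$$
Let $\Phi(v)$ be the flag with members $S_1,\dots,S_a,S_a\oplus V_1,S_a\oplus V_2,\dots$.

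The $\mathbf B$-orbit of $\Phi(0)$ is open among the flags containing $E_a$. So the slice $\Phi(V^a)$ is transverse to this orbit at $\Phi(0)$. Scaling $V$ is a one-parameter subgroup of $\mathbf B$ which contracts the slice to $\Phi(0)$. Hence the slice is everywhere transverse to the Schubert cells. Restriction to it therefore preserves perversity, up to a fixed shift.

Consider galleries of flags $\Psi$ in $\mathbb C^{n+a}$ which start at any flag with $\Psi^j=E_j$ for $j\le a$, and proceed as follows:

- for a letter $J$ of $\mathbf w$, make an $(a+J)$-move;
- for the $i$th mark, make the moves $\{a\},\{a-1\},\dots,\{i\}$ in succession;
- finish with an $\{a+1,\dots,a+n-1\}$-move.

These galleries form a generalized Bott–Samelson variety. The direct image of its constant sheaf under the last-flag map is a sum of shifted parity sheaves [JMW, §4.1]. By proper base change, it suffices to identify the preimage of the slice with the total space of $\bigoplus_i L_i$.

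Take a gallery ending at $\Phi(v)$. After the moves for the $i$th mark, the members $\Psi^1,\dots,\Psi^i$ never change again, so they are $S_1,\dots,S_i$. During those moves, the new $\Psi^m$ contains the old $\Psi^{m-1}$. By induction on $i$, it follows that afterwards $\Psi^{i+j}\supseteq E_j$ for $j\le a-i$. Since $S_i\cap E_{a-i}=0$, we get $\Psi^{i+j}=S_i\oplus E_j$.

Thus the first $a$ members of every flag are determined by $v$. The space $T_i=S_i\oplus E_{a-i}$ is a complement to $V$. So, after the $i$th mark, the remaining members are $T_i\oplus g^j$ for a flag $g$ in $V$. The moves for the $i$th mark leave $g$ unchanged. They are possible exactly when $T_i\subset T_{i-1}\oplus g^1$, that is, when $v_i\in g^1$. The final move is determined by $\Phi(v)$. This gives the required identification.

*Step 2: Some endomorphism of $P^\vee=\pi^\vee_*\mathbb F_p$ has nonzero supertrace on the general stalk.*

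The complex $P$ is conic, and $\mathcal Z$ is the annihilator of $\bigoplus_iL_i$. Up to shift, the Fourier–Sato transform takes $P$ to $P^\vee$ and preserves perversity [KS, §§3.7, 10.3]. Hence $P^\vee=\bigoplus_jQ_j[-j]$ with each $Q_j$ perverse.

Choose a dense open $\Omega\subseteq(V^*)^a$ over which $\pi^\vee$ is smooth and each $Q_j$ is a shifted local system. Projection onto the appropriate $Q_j[-j]$ acts on the stalk $H^\bullet(Z_\xi,\mathbb F_p)$ as projection onto $H^0$. Its supertrace is $c(\mathbf w)$, which is nonzero in $\mathbb F_p$.

*Step 3: Every endomorphism of $P^\vee$ has supertrace zero on the general stalk.*

Put $\mathcal S=\mathcal Z\times_{(V^*)^a}\mathcal Z$, $d=\dim\mathcal Z$ and $m=\dim Z_\xi$. Then
$$\operatorname{End}(P^\vee)\cong H^{BM}_{2d}(\mathcal S,\mathbb F_p),$$
and a class acts on the stalk as the correspondence obtained by restricting it to $Z_\xi\times Z_\xi$ [CG, §8.6].

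Partition $F(\mathbf w)^2$ successively by the relative positions of the pairs
$$(g_0,g'_0),\ (g_1,g'_0),\ (g_1,g'_1),\ (g_2,g'_1),\ \dots.$$
Once the earlier flags are chosen, each new flag ranges over a Schubert cell. So every piece is an iterated affine-space bundle over $\mathrm{Fl}$. The set of $i$ with $L_i=L_i'$ is constant on each piece, so $\mathcal S$ restricts to a vector bundle there. The localization sequences now show that $H^{BM}_{2d}(\mathcal S,\mathbb F_p)$ is spanned by classes of subvarieties.

Let $\theta$ be such a class. Over $\Omega$ the variety $\mathcal S$ is smooth. Intersecting $\theta$ with the diagonal gives an algebraic cycle class $\gamma$ of codimension $m$ on $\mathcal Z|_\Omega$. By the Lefschetz formula, the supertrace of $\theta$ is $\pm\deg(\gamma|_{Z_\xi})$ mod $p$.

Taking closures extends $\gamma$ to $\mathcal Z$. Since $\mathcal Z$ is a vector bundle over $F(\mathbf w)$, the cohomology class of this extension is pulled back from some $\alpha\in H^{2m}(F(\mathbf w),\mathbb Z)$. Thus
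$$\deg(\gamma|_{Z_\xi})=\int_{F(\mathbf w)}e(\mathbf w)\,\alpha\equiv0\pmod p.$$
This contradicts Step 2. ∎

The next lemma produces words satisfying the hypothesis of Proposition 4.1. It uses Bertini's theorem in the following form [La, Thm. 3.3.1]. If an irreducible variety maps to projective space with image of dimension greater than $r$, then the preimage of a general linear subspace of codimension $r$ is irreducible.

**Lemma 4.2.** *Let $n\ge4$. Suppose that $\mathbf w$ has $a$ marks, and that $c(\mathbf w)$ is a nonzero multiple of $p$. Then there is a word $\mathbf w'$ with at most $2a$ marks such that $p$ divides $e(\mathbf w')$ but not $c(\mathbf w')$.*

*Proof.* Every prefix of $\mathbf w$ has $c\ne0$. The empty word has $c=1$, and appending a subset does not change $c$. So there is a prefix $\mathbf ux$ with $p\nmid c(\mathbf u)$ and $p\mid c(\mathbf ux)$.

Write $\mathbb P=\mathbb P(V)$, and let $\varphi:F(\mathbf u)\to\mathbb P$ give the line of the last flag. The components of the general fibre for $\mathbf u$ are homologous, so their images under $\varphi$ have a common dimension. Dimension $0$ would give $c(\mathbf ux)=0$. Dimension at least $2$ would give $c(\mathbf ux)=c(\mathbf u)$, by Bertini's theorem. Hence the images are curves.

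Let $I=\{2,\dots,n-1\}$, let $\bar{\mathbf u}$ be the reverse of $\mathbf u$, and put
$$\mathbf w'=\mathbf u\ I\ \{1\}\ x\,x\ \{1\}\ I\ \bar{\mathbf u}.$$
This word has at most $2a$ marks. Let $\mathcal K$ be the variety of quadruples $(L,L',L'',U)$, where $U\subset V$ is a $2$-dimensional subspace containing the lines $L,L',L''$. Then $F(\mathbf w')$ is a flag bundle over
$$F_0=F(\mathbf u)\times_{\mathbb P}\mathcal K\times_{\mathbb P}F(\mathbf u),$$
where the fibre products use $L$ and $L'$. The two new marks have line bundle $L''$.

Take components $Z_1,Z_2$ of two independently chosen general fibres for $\mathbf u$. The family of fibres is $GL(V)$-stable and $\dim\mathbb P\ge3$. So the curves $\varphi(Z_1)$ and $\varphi(Z_2)$ are disjoint. The preimage of $Z_1\times Z_2$ in $F_0$ is then a $\mathbb P^1$-bundle. Under $L''$ it maps onto the join of the two curves, which has dimension $3$. By Bertini's theorem, the two new marks cut out an irreducible subvariety of it. Hence $c(\mathbf w')=c(\mathbf u)^2$, which is prime to $p$.

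The cohomology of $F_0$ is torsion-free. By Poincaré duality, it remains to show that $e(\mathbf w')$ pairs with every class on $F_0$ to give a multiple of $p$. By the Leray–Hirsch theorem, it is enough to use products $\alpha\beta\alpha'$ of classes from the three factors, with $\beta\in H^\bullet(\mathcal K,\mathbb Z)$.

Let $\eta$ be the hyperplane class of $\mathbb P$, put $\eta''=c_1(L''^*)$, and let $q=(L,L'):\mathcal K\to\mathbb P\times\mathbb P$. The pairing equals
$$\int_{F(\mathbf u)\times F(\mathbf u)}\bigl(e(\mathbf u)\alpha\boxtimes e(\mathbf u)\alpha'\bigr)\cdot(\varphi\times\varphi)^*q_*(\eta''^{\,2}\beta).$$
Since $\dim\mathcal K=\dim(\mathbb P\times\mathbb P)+1$, the class $q_*(\eta''^{\,2}\beta)$ has positive degree. So it lies in the ideal generated by $\eta\boxtimes1$ and $1\boxtimes\eta$. But $e(\mathbf u)\varphi^*\eta=e(\mathbf ux)$ is divisible by $p$, by (4.1). ∎

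A smaller flag variety is a Schubert variety in any larger one. Proposition 4.1 and Lemma 4.2 therefore give the following.

**Corollary 4.3.** *Let $n\ge4$, and let $\mathbf w$ have $a$ marks. If $c(\mathbf w)$ is a nonzero multiple of $p$, then the flag variety of $\mathbb C^N$ carries a non-perverse parity sheaf over $\mathbb F_p$ for every $N\ge n+2a$.* ∎

## 5. Schubert calculus and continued fractions

Let $\mathbb G$ be the Grassmannian of $2$-dimensional subspaces of $V$. Its Schubert classes $\sigma_{r,s}$, $n-2\ge r\ge s\ge0$, are represented by
$$\Omega_{r,s}=\{U:\ U\subseteq V_{n-s},\ U\cap V_{n-1-r}\ne0\}.$$
Write $\sigma_r=\sigma_{r,0}$. Define an operator $\delta$ on $H^\bullet(\mathbb G,\mathbb Z)$ by $\delta\sigma_{r,s}=\sigma_{r-1,s-1}$ for $s\ge1$, and $\delta\sigma_{r,0}=0$. Attach a word to each of the following operators:
$$\text{multiplication by }\sigma_j:\quad\{1\}\,x^{j+1};\qquad\qquad\delta:\quad\{3,\dots,n-1\}\,\{1,2\}\,x^{n-1}\,\{1,2\}.$$

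**Lemma 5.1.** *Let $\mathbf w$ be a concatenation of these blocks. Suppose that the corresponding operators, applied in order to $1$, give $m\ne0$ times the class of a point. Then $c(\mathbf w)=m$.*

*Proof.* Follow the member $U=g^2$ of the flag. A $\sigma_j$-block chooses a line $L\subset U$ and marks it $j+1$ times. A $\delta$-block chooses a $3$-dimensional space $R\supset U$, a line $L\subset R$ marked $n-1$ times, and a new $2$-dimensional space $U'\subset R$. Let $F_0$ parametrize these choices, together with the initial $U$. Then $F(\mathbf w)\to F_0$ is a tower of flag bundles. We push the product of the $c_1(L_i^*)$ forward from $F_0$ to the last copy of $\mathbb G$, one block at a time.

The push-forward of $c_1(L^*)^{j+1}$ from $\mathbb P(U)$ is $\sigma_j$. So a $\sigma_j$-block acts as stated.

In a $\delta$-block, the marks force $L$ to be a fixed general line. If $s\ge1$, this correspondence sends $\Omega_{r,s}$ birationally onto
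$$\{U':\ U'\subseteq V_{n-s}+L,\ U'\cap(V_{n-1-r}+L)\ne0\}.$$
The inverse is given by $R=U'+L$ and $U=R\cap V_{n-s}$. The image has class $\sigma_{r-1,s-1}$. If $s=0$ and $r\ge2$, the image has codimension $r-1$ instead of the expected $r-2$, so the push-forward vanishes. If $s=0$ and $r<2$, it vanishes for degree reasons. Thus the block acts as $\delta$.

The general zero locus in $F_0$ is consequently smooth of dimension zero and degree $m$. ∎

**Theorem 5.2.** *There is an absolute constant $C$ such that, for every prime $p$ and every $N\ge C\log p$, some parity sheaf over $\mathbb F_p$ on the flag variety of $\mathbb C^N$ is not perverse. For $p=127$, this holds for all $N\ge60$.*

*Proof.* First take $n=10$, with seven $\sigma_2$-blocks and two $\sigma_1$-blocks. There are $25$ marks. By Pieri's rule, the degree of $\sigma_2^7\sigma_1^2$ is the Kostka number $K_{(8,8),(2^7,1^2)}$. This is the coefficient of $t^8$ minus the coefficient of $t^7$ in $(1+t+t^2)^7(1+t)^2$, namely
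$$1500-1373=127.$$
Lemma 5.1 and Corollary 4.3 apply with $n+2a=60$.

For general $p$, take $n=6$. Pieri's rule gives
$$\sigma_2\sigma_2=\sigma_4+\sigma_{3,1}+\sigma_{2,2},\qquad\sigma_2\sigma_{1,1}=\sigma_{3,1},$$
$$\sigma_3\sigma_1\sigma_2=2\sigma_{4,2}+\sigma_{3,3},\qquad\sigma_3\sigma_1\sigma_{1,1}=\sigma_{4,2}.$$
In the basis $\sigma_2,\sigma_{1,1}$ of $H^4(\mathbb G,\mathbb Z)$, the operators $\delta\circ\sigma_2$ and $\delta^2\circ\sigma_3\sigma_1$ therefore have matrices
$$\mathsf M_1=\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad\mathsf M_2=\begin{pmatrix}2&1\\1&0\end{pmatrix}.$$
Their words have $8$ and $16$ marks, respectively. Multiplication by $\sigma_2\sigma_4=\sigma_{4,2}$ sends $\sigma_2$ to the class of a point and kills $\sigma_{1,1}$.

Given $q_1,\dots,q_t\in\{1,2\}$, concatenate the words for $\sigma_2,\mathsf M_{q_1},\dots,\mathsf M_{q_t},\sigma_2,\sigma_4$. The resulting word $\mathbf w$ has $11+8\sum q_i$ marks. By Lemma 5.1, $c(\mathbf w)$ is the upper left entry of $\mathsf M_{q_t}\cdots\mathsf M_{q_1}$. This is the denominator of the continued fraction $[0;q_1,\dots,q_t]$.

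Moshchevitin and Shkredov [MS, Thm. 2] proved that there is an absolute constant $C_0$ with the following property. For every prime $p$, some reduced fraction with all partial quotients at most $2$ has denominator divisible by $p$ and of size $O(p^{C_0})$. Denominators grow at least as fast as the Fibonacci numbers, so this fraction has $t=O(\log p)$. Corollary 4.3 applies with
$$n+2a=28+16\sum q_i=O(\log p).\qquad∎$$

Williamson [W2] found exponentially large torsion in the stalks or costalks of integral intersection complexes. We can now find it in the stalks themselves, a condition singled out in [AR2].

**Corollary 5.3.** *For $p$ and $N$ as in Theorem 5.2, some stalk of some $\mathrm{IC}_w(\mathbb Z_p)$ has torsion.*

*Proof.* Otherwise the perverse sheaves $\mathbb F_p\otimes^L\mathrm{IC}_w(\mathbb Z_p)$ would satisfy the hypothesis of Theorem 3.1. ∎

# Part III: The conjectures

## 6. The counterexamples

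Let $\rho$ be the half-sum of the positive roots, and let $C$ be the constant of Theorem 5.2.

**Theorem 6.1.** *Let $G=SL_N$ in characteristic $p$. Assume that $C\log p\le N<p$, or that $p=127$ and $60\le N<127$. Let $\Gamma$ be any finite ideal of dominant weights, or of $p$-regular dominant weights, which contains $p\rho$.*

*(a) There are $p$-regular weights $\lambda,\mu\in(p-1)\rho+W\rho$ and an integer $i$ such that*
$$\dim\operatorname{Ext}^i_G(\Delta^{\rm red}(\lambda),\nabla(\mu))>\dim\operatorname{Ext}^i_{A'}(L'(\lambda),\nabla'(\mu)).$$
*The group on the left is nonzero in two consecutive degrees. Parts (1) and (2) of Conjecture II are false.*

*(b) The algebra $\widetilde{\mathrm{gr}}A_\Gamma$ is not standard Q-Koszul. Thus Conjecture I is false.*

*Proof.* The modules in (a) are defined over $\mathbb F_p$, and their Ext-groups commute with field extension. So we may prove (a) over $\mathbb F_p$. As usual, Ext-groups over $A$ agree with those over $G$. We recall two known results, valid for $p>h=N$.

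First, let $\lambda^-$ be a regular weight in the antidominant alcove. Let $y,w$ be elements of the affine Weyl group with $y\cdot\lambda^-$ and $w\cdot\lambda^-$ in $\Gamma$. Then
$$\sum_i\dim\operatorname{Ext}^i_{A'}\bigl(L'(w\cdot\lambda^-),\nabla'(y\cdot\lambda^-)\bigr)t^i=t^{\ell(w)-\ell(y)}P_{y,w}(t^{-2}).\tag{6.1}$$
This follows from the quantum character formula and [CPS1]; see also [CPS2, Ko1].

For $w\in W=S_N$, put
$$\lambda_w=(p-1)\rho+w_0w^{-1}\rho.$$
These weights belong to $\Gamma$ and lie in the alcoves surrounding the special point $(p-1)\rho$. They correspond to one coset of a parabolic subgroup isomorphic to $S_N$, and $\lambda_e$ corresponds to its shortest element. The Kazhdan–Lusztig polynomials within such a coset are those of $S_N$. They are unchanged by inversion and by diagram automorphisms. So (6.1) holds for the pair $\lambda_w,\lambda_y$, with the polynomial $P_{y,w}$ of $S_N$.

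Second, take the category of $G$-modules whose composition factors $L(\nu)$ satisfy $\nu\uparrow p\rho$ in the strong linkage order. Its quotient by the $L(\nu)$ with $\nu\notin\{\lambda_w\}$ is Soergel's modular category $\mathcal O$ [So]. By [AR1, Thm. 2.4], this quotient is equivalent to the category of perverse sheaves on $X$ constructible along the Schubert cells. The equivalence takes $\nabla(\lambda_y)$ to $\nabla_y$.

Let $M_w$ be the perverse sheaf corresponding to $\Delta^{\rm red}(\lambda_w)$. The $\lambda_y$ form a coideal in the poset $\{\nu\uparrow p\rho\}$. So passage to the quotient preserves Ext-groups into $\nabla(\lambda_y)$, as in §2. Also, Ext-groups between these perverse sheaves can be computed in the constructible derived category ([BGS, §3.3], [RSW, §2.3]). Hence
$$\operatorname{Ext}^i_G(\Delta^{\rm red}(\lambda_w),\nabla(\lambda_y))\cong\operatorname{Hom}(M_w,\nabla_y[i])\cong H^{-\ell(y)-i}\bigl((M_w)_y\bigr)^*.\tag{6.2}$$

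Suppose that Conjecture II(2) holds for all pairs $\lambda_w,\lambda_y$. Then (6.1) and (6.2) say that $\operatorname{ch}M_w=b_w$ for every $w$. By Theorem 3.1, all parity sheaves on $X$ are perverse. This contradicts Theorem 5.2.

Thus II(2) fails for some pair, and II(1) fails by duality. Lemma 2.1, applied to the bar complex $D$ of §2, gives the direction of the inequality and the two consecutive degrees. This proves (a).

For $\mu<\lambda$, the group $\operatorname{Ext}^1_{A'}(L'(\lambda),L'(\mu))$ embeds in $\operatorname{Ext}^1_{A'}(L'(\lambda),\nabla'(\mu))$. By (6.1) and duality, the function $\epsilon(w\cdot\lambda^-)=\ell(w)\bmod2$ therefore satisfies the hypothesis of Theorem 2.2 on the linkage class of $p\rho$. If $\widetilde{\mathrm{gr}}A_\Gamma$ were standard Q-Koszul, that theorem would contradict (a). This proves (b). ∎

**Remarks 6.2.** (a) For each $N$, the conjectures hold for $p$-regular weights once $p$ is large enough. This follows from the results quoted in §1 together with Fiebig's bound for Lusztig's formula [F]. Theorem 6.1 and Bertrand's postulate show that the threshold grows at least exponentially in $N$. The example $(N,p)=(60,127)$ satisfies $p\ge2h-2$. So the hypothesis on Lusztig's formula cannot be dropped from those results.

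(b) For a prime $p$ covered by Theorem 6.1, the conjectures also fail for every larger special linear group, including those with $h\ge p$. Regard $SL_N$ as the derived group of a Levi subgroup. Extend $\lambda,\mu$ to dominant weights whose difference lies in its root lattice. By Kempf vanishing, $\operatorname{Ext}^\bullet_G(\Delta^{\rm red}(\lambda),\nabla(\mu))$ is computed by the Hochschild complex of a Borel subgroup. That complex involves only weights between $\mu$ and $\lambda$, so it agrees with the complex for the Levi subgroup. Its cohomology is thus still nonzero in two consecutive degrees. Ko's parity theorem for singular blocks [Ko1] then contradicts II(2), and Theorem 2.2 disposes of Conjecture I.

(c) Theorem 6.1 covers all but finitely many primes, but we have not made $C$ explicit. It does not decide the conjectures at very small primes, such as $p=2$. There Theorem 5.2 still applies, but the equivalence used in (6.2) requires $p>N$. Nor does the theorem decide part (3) of Conjecture II on its own, or the supplementary Conjectures IIa and IIb of [PS1].
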